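\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand\labelenumi{(\textit{\roman{enumi}})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uy}{\underline{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{\textbf{Non-vanishing of Morphisms between Rouquier Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

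\begin{document}

\begin{abstract}
We determine the lowest and the highest cohomological degree of a morphism between two standard Rouquier complexes, for every Coxeter group and every admissible realisation over a Noetherian domain. For symmetrisable realisations over a field we show that every second degree in between also occurs, and we compute the support of the morphism space in each of these degrees. Symmetrisability cannot be dropped. The target may be the complex of any positive braid. We also show that all the expected extension groups between standard objects of the associated graded category $\mathcal{O}$ are non-zero.
\end{abstract}

\maketitle

\section*{Introduction}
Rouquier complexes \cite{Rou} lift the braid group of a Coxeter group $W$ to the homotopy category of the Hecke category $\mathscr{H}$. The morphisms between the standard complexes $F_x$, for $x\in W$, are already hard to describe. For Weyl groups they compute the equivariant cohomology of open Richardson varieties and control the extensions between Verma modules, and in type $A$ they form part of Khovanov--Rozansky homology: see \cite{GL}.

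Maltoni \cite{Mal} has recently bounded the degrees in which such morphisms can exist. Fix a realisation $\h$ over a field, and elements $x\le y$. For a directed path $\pi$ from $x$ to $y$ in the Bruhat graph, let $|\pi|$ be its length and $V_\pi\subset\h^*$ the span of the roots of its edges. Put $d=\min_\pi\dim V_\pi$ and $n=\ell(y)-\ell(x)$. His theorem states that $\Hom^i(F_x,F_y)=0$ for $i\notin[d,n]$. It leaves open which degrees actually occur.

In this paper we first show that both bounds are always attained, and we find the exact bounds over any Noetherian domain (Theorem \ref{thm:ends}). Our main result (Theorem \ref{thm:main}) concerns the degrees in between. Suppose that $\h$ is symmetrisable; the characteristic is arbitrary. Then:
\begin{equation}\label{eq:intro1}
\text{for } i\equiv n \bmod 2,\qquad \Hom^i(F_x,F_y)\neq0\iff d\le i\le n.
\end{equation}
More precisely, for these $i$ the support of the morphism space, as a module over the symmetric algebra of $\h^*$, is the following subspace arrangement in $\h$:
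\begin{equation}\label{eq:intro2}
\Supp\Hom^i(F_x,F_y)=\bigcup_{\dim V_\pi\le i\le|\pi|}V_\pi^\perp.
\end{equation}
The same holds with any positive braid in place of $y$, once paths are replaced by subexpressions. Neither hypothesis in \eqref{eq:intro1} can be removed. The parity condition is needed already for $S_3$. Among realisations of Kac--Moody type, \eqref{eq:intro1} holds for all $x\le y$ \emph{if and only if} $\h$ is symmetrisable (Theorem \ref{thm:converse}).

For the other parity our answer is partial. We prove that all degrees from $d$ to $2d-\rho$ occur, where $\rho$ is the rank of $1-yx^{-1}$ on $\h$, and we compute $\Hom^{n-1}(F_x,F_y)$ (Proposition \ref{pro:subtop}). We do not decide the degrees $i\not\equiv n$ with $2d-\rho<i<n-1$. We also note that $d$ can differ from the distance between $x$ and $y$ in the Bruhat graph, directed or not, even in $S_4$ (Example \ref{exa:S4}).

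Our tools have the following origins. We use a decomposition into Koszul complexes which has the same pieces as Maltoni's filtration and mirrors the decomposition of Deodhar \cite{Deo}. We build it from the skein triangle, and we act on it by dot-sliding homotopies and by a quadratic operator $u$. In type $A$ over $\mathbb{C}$ these are the constructions of Gorsky, Hogancamp and Mellit \cite{GH,GHM}. The idea of testing a $2$-form on toric strata comes from the curious Lefschetz theorems of Lam--Speyer \cite{LS} and Mellit \cite{Mel}. For Weyl groups over $\mathbb{C}$, when $yx^{-1}$ has no non-zero fixed vector (in type $A$, the case of knots), \eqref{eq:intro1} can be deduced from the Lefschetz theorems in \cite{GL,GLSB,GHM}. In general $u$ does not commute with the differential. We show that it does so on a summand of each fibre, and we return from the fibres to the morphism spaces by explicit cycles and local duality.

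Finally we consider the module category $\overline{\mathscr{H}}$, in which the $F_x$ play the role of Verma modules. For any Coxeter group with a symmetrisable realisation we obtain (Corollary \ref{cor:ext}):
\[
\Ext^k(\overline{F}_x,\overline{F}_y)\ne0\iff x\le y\ \text{ and }\ 0\le k\le\ell(y)-\ell(x).
\]

\section{Rouquier complexes and subexpressions}
\subsection{Notation}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Bbbk$ be a Noetherian integral domain. Let $\h$ be a realisation over $\Bbbk$, with simple roots $\alpha_s\in\h^*$ and simple coroots $\alpha_s^\vee\in\h$. We always assume that it is \emph{admissible}: it is balanced and satisfies Demazure surjectivity \cite[\S 3]{EW}. The latter gives $(1-zsz^{-1})\h^*=\Bbbk\, z(\alpha_s)$ for $z\in W$ and $s\in S$. Let $R=S(\h^*)$, with $\h^*$ in internal degree $2$.

\begin{dfn}
A realisation over a field is \emph{symmetrisable} if there is a quadratic form $q$ on $\h$, with polar form $(v,v')=q(v+v')-q(v)-q(v')$, such that:
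\[
q(\alpha_s^\vee)\neq0,\qquad(\alpha_s^\vee,v)=q(\alpha_s^\vee)\langle\alpha_s,v\rangle\qquad\text{for all $s\in S$, $v\in\h$.}
\]
\end{dfn}
Such a form is $W$-invariant, so the same identities hold for every root and its coroot.

\begin{rmk}\label{rmk:sym}
Put $a_{st}=\langle\alpha_t,\alpha_s^\vee\rangle$. If the simple coroots are linearly independent, then $\h$ is symmetrisable exactly when there are $\zeta_s\in\Bbbk^\times$ with $\zeta_sa_{st}=\zeta_ta_{ts}$. Indeed, one can then prescribe $q(\alpha_s^\vee)=\zeta_s^{-1}$ and the forms $(\alpha_s^\vee,-)$, and let $q$ vanish on a complement of the span of the coroots. This covers the geometric representation of any Coxeter group, and symmetrisable Kac--Moody algebras. It also covers the admissible realisations given by reductive groups with simply connected derived subgroup, apart from characteristic $2$ in types $B,C,F$ and characteristic $3$ in type $G$.
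\end{rmk}

\subsection{Rouquier complexes}\label{sec:rouquier}
Let $\mathscr{H}$ be the diagrammatic Hecke category of \cite{EW}. Morphism spaces include all internal degrees and are viewed as left $R$-modules. Between Bott--Samelson objects they are free of finite rank. The two dots $\mu:B_s\to\one$ and $\nu:\one\to B_s$ have degree $1$, and for $\lambda\in\h^*$ they satisfy:
\begin{equation}\label{eq:dots}
\mu\nu=\alpha_s,\qquad \id_{B_s}\otimes\lambda=s(\lambda)\otimes\id_{B_s}+\langle\lambda,\alpha_s^\vee\rangle\,\nu\mu.
\end{equation}
Underlining the term of cohomological degree $0$, we set:
\[
F_s=\big(\underline{B_s}\xrightarrow{\mu}\one(1)\big),\quad
F_s^{-1}=\big(\one(-1)\xrightarrow{\nu}\underline{B_s}\big),\quad
K_s=\big(\underline{\one(-1)}\xrightarrow{\alpha_s}\one(1)\big).
\]
We write $\Hom^\bullet$ for the complex of morphisms, $\partial$ for its differential and $\Hom^i$ for its cohomology. We need two standard facts: see \cite{Rou,LW} and, in this generality, \cite[\S 6]{ARV}. First, up to homotopy the $F_s$ satisfy the braid relations and have inverses $F_s^{-1}$. Thus every expression $\uy$ gives a complex $F_{\uy}$, and the reduced expressions of $x\in W$ all give the same $F_x$. Second, with $\nabla_z=(F_{z^{-1}})^{-1}$:
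\begin{equation}\label{eq:orth}
\Hom^\bullet(F_x,\nabla_z)\simeq\begin{cases}R&\text{if $x=z$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Deletions}
From now on we fix $x\in W$ and an expression $\uy=s_1\dots s_N$, \emph{not necessarily reduced}, for an element $y$. We extend it by a reduced expression $s_{N+1}\dots s_M$ for $x^{-1}$ and set:
\[
n=N-\ell(x),\quad w_k=s_1\cdots s_k,\quad w=w_M=yx^{-1},
\]
\[
\beta_k=w_{k-1}(\alpha_{s_k}),\qquad\beta_k^\vee=w_{k-1}(\alpha_{s_k}^\vee).
\]
Given $J\subset\{1,\dots,N\}$ and $k\le N$, let $x_k$ be the ordered product of the $s_j$ with $j\le k$ and $j\notin J$. Put $\gamma_k=x_{k-1}(\alpha_{s_k})$ and $t_k=x_{k-1}s_kx_{k-1}^{-1}$. Let $V_J\subset\h^*$ be the span of the $\beta_j$ with $j\in J$.

\begin{dfn}
The set $J$ is \emph{distinguished} if $x_{k-1}s_k>x_{k-1}$ for all $k\in J$. It is a \emph{deletion} if $x_N=x$. For a submodule $V\subset\h^*$, a \emph{$V$-deletion} is a deletion with $V_J\subset V$. We say that $J$ \emph{precedes} $J'$ if the least element of their symmetric difference lies in $J$.
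\end{dfn}
This is a total order. The size of a deletion is congruent to $n$ modulo $2$. By induction on $k$ one finds:
\begin{equation}\label{eq:stroll}
x_kw_k^{-1}(\lambda)=\lambda-\sum_{j\in J,\ j\le k}\langle\lambda,\beta_j^\vee\rangle\gamma_j.
\end{equation}
Since $\gamma_k=x_{k-1}w_{k-1}^{-1}(\beta_k)$, the $\gamma_j$ with $j\in J$ also span $V_J$, and $\gamma_k\equiv\beta_k$ modulo $V_J$ for all $k\le N$. If $J$ is a deletion, \eqref{eq:stroll} also gives $(1-w^{-1})\h^*\subset V_J$.

When $V$-deletions exist, we write $n_V$ for their maximal size and $J(V)$ for the first of them.

\begin{lem}\label{lem:del}
Suppose that a $V$-deletion exists.
\begin{enumerate}
\item A $V$-deletion $J$ with $|J|<n_V$ is contained in a $V$-deletion $J'$ such that $|J'|=|J|+2$ and $V_{J'}/V_J$ is generated by one element.
\item The set $J(V)$ is distinguished and has size $n_V$.
\item We have $n_{\h^*}=n$, and $J(\h^*)$ is the only distinguished deletion of size $n$.
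\end{enumerate}
\end{lem}
\begin{proof}
Let $P=\{k\le N\mid\beta_k\in V\}$, and let $T_V$ be the set of reflections $t$ with $(1-t)\h^*\subset V$. For a $V$-deletion $J$ we have $J\subset P$, and $t_k\in T_V$ if and only if $k\in P$. The $t_k$ with $k\notin J$ form the reflection sequence of an expression for $x$. So a reflection $t$ occurs among them an odd number of times exactly when $tx<x$ \cite[\S 1.3--1.4]{BB}. Hence:
\[
|J|\le|P|-\#\{t\in T_V\mid tx<x\},
\]
with equality unless $t_j=t_k$ for two distinct $j,k\in P\setminus J$. In the latter case $J'=J\cup\{j,k\}$ is a $V$-deletion, and $V_{J'}=V_J+\Bbbk\gamma_j+\Bbbk\gamma_k=V_J+\Bbbk\gamma_j$. Thus the right hand side is $n_V$, and (i) holds. As $J'$ precedes $J$, we also get $|J(V)|=n_V$.

Suppose that $x_{k-1}s_k<x_{k-1}$ for some $k\in J$. By the exchange property $t_k=t_j$ for some $j<k$ with $j\notin J$. Then $j\in P$, and replacing $k$ by $j$ gives a $V$-deletion preceding $J$. This proves (ii).

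For $V=\h^*$ the formula for $n_V$ gives $n$. If $J$ is distinguished of size $n$, the remaining letters form a reduced expression, so $x_{k-1}$ is the smaller of $x_k$ and $x_ks_k$ for every $k$. Hence $x_N=x$ determines $J$.
\end{proof}

\subsection{Paths in the Bruhat graph}
A path $\pi$ of length $g$ from $x$ to $y$ is a sequence $x=y_g<\dots<y_0=y$ in which each $r_a=y_{a-1}y_a^{-1}$ is a reflection. We put $V_\pi=\sum_a(1-r_a)\h^*$. Labelling the edges on the right, as in \cite{Mal}, replaces $V_\pi$ by $x^{-1}V_\pi$.

\begin{lem}\label{lem:paths}
Let $\uy$ be reduced. For each path $\pi$ there is a deletion $J$ with $|J|=|\pi|$ and $V_J=V_\pi$. For each deletion $J$ there is a path $\pi$ with $|\pi|\ge|J|$ and $V_\pi\subset V_J$.
\end{lem}
\begin{proof}
Suppose that the letters in $J'$ have been omitted. Omitting one more letter $s_k$ multiplies the product on the left by $t_k$, whose root $\gamma_k$ is congruent to $\beta_k$ modulo $V_{J'}$. By the strong exchange property every path arises by omitting letters one at a time. This gives the first claim.

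For the second, replace $J$ by the distinguished deletion $J(V_J)$ and omit its letters from left to right. Each step passes from $zs_kz'$ to $zz'$, where $z=x_{k-1}$ and $z'=s_{k+1}\cdots s_N$. Since $zs_k>z$ and $s_kz'>z'$, we have $zz'<zs_kz'$ by \cite[Lemma 2.2.10]{BB}.
\end{proof}
Therefore, for reduced $\uy$, deletions may be replaced by paths in Theorems \ref{thm:ends}, \ref{thm:main} and \ref{thm:fibres} below.

\section{The range of morphisms}
\subsection{Homotopies}
Throughout, $[-,-]$ is the graded commutator.
\begin{dfn}
An \emph{$s$-complex} is a bounded complex $G$ of sums of shifts of $\one$ and $B_s$, with an endomorphism $h$ of cohomological degree $-1$ and internal degree $2$, such that $z=[\partial,h]$ satisfies:
\[
h^2=0,\qquad hz=\alpha_s\otimes h,\qquad\id_G\otimes\lambda=s(\lambda)\otimes\id_G+\langle\lambda,\alpha_s^\vee\rangle z.
\]
\end{dfn}
By \eqref{eq:dots}, the complexes $F_s$, $F_s^{-1}$ and $K_s$ are $s$-complexes, with $h$ equal to $\nu$, $\mu$ and $\id$ respectively. The chain map $(\nu,\id):K_s\to F_s$ commutes with $h$. So its cone $G_s$ is an $s$-complex for $(-h)\oplus h$, and the first two maps of the \emph{skein triangle}
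\begin{equation}\label{eq:skein}
K_s\to F_s\to G_s\to K_s[1]
\end{equation}
commute with $h$. Cancelling the identity of $\one(1)$ shows that $G_s\simeq F_s^{-1}$ as complexes.

Now choose an $s_k$-complex $X_k$ for each $k\le M$, and consider:
\begin{equation}\label{eq:Y}
Y=\Hom^\bullet(\one,X_1\otimes\dots\otimes X_M).
\end{equation}
With the Koszul sign rule, the $k$-th factor gives $R$-linear operators $h_k$ and $z_k=[\partial,h_k]$ on $Y$. The $h_k$ anticommute and square to zero. The $z_k$ commute with $\partial$, with all $h_j$ and with one another. Write $\lambda^{(k)}$ for the insertion of $\lambda\in\h^*$ after the $k$-th factor. By induction:
\begin{equation}\label{eq:slide}
(w_k^{-1}\lambda)^{(k)}=\lambda-\sum_{j\le k}\langle\lambda,\beta_j^\vee\rangle z_j.
\end{equation}
The source in \eqref{eq:Y} is the unit, so $\lambda^{(M)}=\lambda$. Moreover $h_kz_k=\alpha_{s_k}^{(k-1)}h_k$. We obtain:
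\begin{gather}
\sum_{j}\langle\lambda,\beta_j^\vee\rangle z_j=\lambda-w^{-1}\lambda,\label{eq:R1}\\
\Big(z_k+\sum_{j<k}\langle\beta_k,\beta_j^\vee\rangle z_j-\beta_k\Big)h_k=0.\label{eq:R2}
\end{gather}

\subsection{Decomposition into Koszul complexes}
For $J\subset\{1,\dots,N\}$ let $U_J$ be the free $\Bbbk$-module with basis $(e_j)_{j\in J}$. Let $K_J=R\otimes\Lambda U_J$ be the Koszul complex whose differential is the product with $\sum_{j\in J}\gamma_je_j$. We place $\Lambda^aU_J$ in cohomological degree $a$ and internal degree $|J|-2a$. Let $\iota_j$ be the contraction dual to $e_j$.

For $0\le k\le N$ and a distinguished $J\subset\{1,\dots,k\}$, let $C(k,J)$ be the complex \eqref{eq:Y} with:
\[
X_j=\begin{cases}
K_{s_j}&\text{if $j\in J$,}\\
G_{s_j}&\text{if $j\le k$ and $x_j>x_{j-1}$,}\\
F_{s_j}^{-1}&\text{if $j>N$,}\\
F_{s_j}&\text{otherwise.}
\end{cases}
\]
Then $C:=C(0,\emptyset)$ is homotopy equivalent to $\Hom^\bullet(F_x,F_{\uy})$. Let $k<N$. If $x_ks_{k+1}<x_k$, then $C(k,J)=C(k+1,J)$. Otherwise \eqref{eq:skein} gives a triangle:
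\begin{equation}\label{eq:branch}
C(k+1,J\cup\{k+1\})\to C(k,J)\to C(k+1,J)\xrightarrow{+1}
\end{equation}
whose first two maps commute with all the $h_j$. The $C(k,J)$ thus form a tree with root $C$, and each of them is an iterated extension of the leaves $C(N,J')$ descending from it.

\begin{lem}\label{lem:leaf}
Let $J$ be distinguished, and put $D=\Hom^\bullet(\one,\bigotimes_{k\notin J}X_k)$, with the factors $X_k$ of $C(N,J)$. Then $D\simeq R$ if $J$ is a deletion, and $D\simeq0$ otherwise. There is an isomorphism $C(N,J)\cong K_J\otimes_RD$ under which $h_k$ acts on $D$ for $k\notin J$, while $h_j=\iota_j+\chi_j$ for $j\in J$. Here $\chi_j$ is a $\Bbbk$-linear combination of the $h_k$ with $k\notin J$.
\end{lem}
\begin{proof}
We have $\nabla_z\otimes G_s\simeq\nabla_{zs}$ if $zs>z$, and $\nabla_z\otimes F_s\simeq\nabla_{zs}$ if $zs<z$. Hence $D\simeq\Hom^\bullet(F_x,\nabla_{x_N})$, and \eqref{eq:orth} gives the first claim.

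Expanding the factors $K_{s_j}$ identifies $C(N,J)$ with $\Lambda U_J\otimes D$, and $h_j$ with $\iota_j$. The differential becomes $\partial_D+\sum_{j\in J}e_jp_j$, where $p_j$ inserts $\alpha_{s_j}$ at the position of the missing $j$-th factor. Formula \eqref{eq:slide} for the word of $D$, with $\lambda=\gamma_j$, gives $p_j=\gamma_j+[\partial_D,\chi_j]$, with $\chi_j$ as in the statement. The operators $e_j\chi_j$ commute and square to zero, and $[\partial_D,e_j\chi_j]=-e_j[\partial_D,\chi_j]$ commutes with all of them. So $\Theta=\prod_{j\in J}(1+e_j\chi_j)$ is invertible, and:
\[
\Theta^{-1}\Big(\partial_D+\sum_je_jp_j\Big)\Theta=\partial_D+\sum_j\gamma_je_j,\qquad\Theta^{-1}\iota_j\Theta=\iota_j+\chi_j.
\]
Finally, $\Theta$ commutes with $h_k$ for $k\notin J$.
\end{proof}
In particular, \emph{$C$ is an iterated extension of the $K_J$, for $J$ a distinguished deletion}. It is contractible if there are no deletions.

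\subsection{Operators on the fibres}\label{sec:fibres}
Let $\p\subset R$ be a prime ideal with residue field $\kappa$, and put $V=\p\cap\h^*$. We write $Y_\kappa=\kappa\otimes_RY$. In this subsection we assume that a $V$-deletion exists. In particular $(1-w^{-1})\h^*\subset\p$.

For $Y$ as in \eqref{eq:Y}, let $Y_\kappa^\circ$ be the common generalised kernel of the $z_k$ on the finite dimensional space $Y_\kappa$. It is a direct summand, stable under $\partial$ and the $h_k$, and it is respected by the first two maps of \eqref{eq:branch}. The $z_k$ are null-homotopic, so $H^*(Y_\kappa^\circ)=H^*(Y_\kappa)$.

Suppose for the moment that $\h$ is symmetrisable. Choose a bilinear form $b$ on $\h$ with $b(v,v)=q(v)$. Let $\tau:\Bbbk^M\to\h$ send $e_j$ to $\beta_j^\vee$, and define bilinear forms on $\Bbbk^M$ by:
\[
L(e_j,e_k)=\begin{cases}(\beta_j^\vee,\beta_k^\vee)&\text{if $j<k$,}\\q(\beta_k^\vee)&\text{if $j=k$,}\\0&\text{if $j>k$,}\end{cases}
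\qquad\omega(v,v')=L(v,v')-b(\tau v,\tau v').
\]
Since $L(v,v)=q(\tau v)$, the form $\omega$ is alternating. View $h_1,\dots,h_M$ as the basis dual to the $e_j$, and consider in their exterior algebra:
\[
\xi_\lambda=\sum_j\langle\lambda,\beta_j^\vee\rangle h_j\quad(\lambda\in\h^*),\qquad u=\sum_{j<k}\omega(e_j,e_k)h_jh_k.
\]
Let $u^{(a)}$ be the divided power of $u$, that is, the part of degree $2a$ of the product $\prod_{j<k}(1+\omega(e_j,e_k)h_jh_k)$. Let $\mathcal{B}$ be the span of the products $u^{(a)}\xi_{\lambda_1}\cdots\xi_{\lambda_c}$. For $\phi\in\mathcal{B}$, its restriction $\phi|_J$ to $U_J$ acts on $\Lambda U_J$ through $h_j\mapsto\iota_j$.

\begin{lem}\label{lem:closed}
Each $\phi\in\mathcal{B}$ satisfies $[\partial,\phi]=0$ on $Y_\kappa^\circ$, and so acts on $H^*(Y_\kappa)$.
\end{lem}
\begin{proof}
By \eqref{eq:R1} we have $[\partial,\xi_\lambda]=\lambda-w^{-1}\lambda$, which is zero in $\kappa$. Multiplying \eqref{eq:R2} by $q(\beta_k^\vee)$ gives $\sum_jL(e_j,e_k)z_jh_k=q(\beta_k^\vee)\beta_kh_k$. With $\lambda_k=b(-,\beta_k^\vee)$, we deduce:
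\[
[\partial,u]=\sum_{j,k}\omega(e_j,e_k)z_jh_k=\sum_kq(\beta_k^\vee)\beta_kh_k-\sum_k(\lambda_k-w^{-1}\lambda_k)h_k.
\]
The last sum vanishes on $Y_\kappa$. If $\beta_k\notin\p$, the bracket in \eqref{eq:R2} is invertible on $Y_\kappa^\circ$, so $h_k=0$ there. Hence $\beta_kh_k=0$ on $Y_\kappa^\circ$ for all $k$, and $[\partial,u]=0$. Finally $[\partial,u^{(a)}]=[\partial,u]u^{(a-1)}$. Indeed, this is a polynomial identity over $\mathbb{Z}$ in the $z_j$ and the coefficients of $\omega$, and it holds over $\mathbb{Q}$, where $u^{(a)}=u^a/a!$.
\end{proof}

\begin{pro}\label{pro:Phi}
Let $J=J(V)$. Then $H^i(C_\kappa)=0$ for $i\notin[0,n_V]$, and there is a chain map $\Phi:(K_J)_\p\to C_\p$ with the following properties.
\begin{enumerate}
\item The induced map $\Phi_\kappa:\kappa\otimes\Lambda U_J\to H^*(C_\kappa)$ satisfies $\Phi_\kappa(1)\neq0$.
\item If $\h$ is symmetrisable, then $\phi\,\Phi_\kappa(c)=\Phi_\kappa(\phi|_J\,c)$ for all $\phi\in\mathcal{B}$.
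\item If $V=\h^*$, then $\Phi$ comes from a graded map $K_J\to C$, whose cone is an iterated extension of the $K_{J'}$ for the other distinguished deletions $J'$.
\end{enumerate}
\end{pro}
\begin{proof}
By Lemma \ref{lem:leaf}, a leaf $C(N,J')$ is contractible over $R_\p$ unless $J'$ is a $V$-deletion. In that case its fibre has cohomology $\kappa\otimes\Lambda U_{J'}$. So the fibre of every complex in the tree has cohomology in degrees $[0,n_V]$.

Walk from the leaf $C(N,J)\simeq K_J$ to the root. When we reach the middle term of \eqref{eq:branch} from the left term, we use the first map. It is injective on $H^0$ of the fibres, because the fibre of the right term has no $H^{-1}$. When we reach it from the right term, all leaves descending from the left term precede $J$, so they are contractible over $R_\p$. The second map is then a homotopy equivalence over $R_\p$, and we use its inverse. The composite is $\Phi$, and (i) follows. If $V=\h^*$, the leaves preceding $J$ are contractible over $R$ itself, and the octahedral axiom gives (iii).

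The maps in \eqref{eq:branch} commute with $\mathcal{B}$, so for (ii) it is enough to compute the action on the leaf $Y=K_J\otimes_RD$. For $j\in J$, the operator $z_j=\gamma_j+[\partial_D,\chi_j]$ acts on $Y_\kappa$ as a combination of the $z_k$ with $k\notin J$. Hence $Y_\kappa^\circ=\Lambda U_J\otimes D_\kappa^\circ$, with differential $\partial_D$. Choose chain maps $f:\kappa\to D_\kappa^\circ$ and $g:D_\kappa^\circ\to\kappa$ with $gf=1$. On cohomology $\phi$ acts as $(1\otimes g)\phi(1\otimes f)$. For degree reasons $g\psi f=0$ for every non-constant monomial $\psi$ in the $h_k$ with $k\notin J$. By Lemma \ref{lem:leaf}, what remains is $\phi|_J$.
\end{proof}

\subsection{The extreme degrees}
For the rest of this section we assume that a deletion exists. For reduced $\uy$ this means $x\le y$. Let $d$ be the least grade of an ideal $V_JR$, for $J$ a deletion. Over a field, $d=\min_J\dim V_J$.

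\begin{thm}\label{thm:ends}
For any admissible realisation over a Noetherian domain, the least $i$ with $\Hom^i(F_x,F_{\uy})\neq0$ is $d$, and the greatest is $n$.
\end{thm}
\begin{proof}
The cohomology of $K_J$ lies between the grade of $V_JR$ and $|J|$ \cite[\S 1.6]{BH}. So $H^i(C)=0$ for $i\notin[d,n]$. Take $J=J(\h^*)$. By Lemma \ref{lem:del}(iii) and Proposition \ref{pro:Phi}(iii), the cone of $K_J\to C$ has no cohomology above degree $n-2$. Thus $H^n(C)\cong(R/V_JR)(n)\neq0$.

By \cite[Prop.\ 1.2.10]{BH} there is a prime $\p$ with $\operatorname{depth}R_\p=d$ which contains $V_{J'}$ for some deletion $J'$. Let $P$ be the minimal complex of free $R_\p$-modules homotopy equivalent to $C_\p$, so that $\kappa\otimes P^i=H^i(C_\kappa)$. By Proposition \ref{pro:Phi} we have $P^i=0$ for $i<0$, and $P^0\neq0$. If $H^d(C)$ were zero, then $0\to P^0\to\dots\to P^{d+1}$ would be a minimal free resolution of length $d+1$. This contradicts the Auslander--Buchsbaum formula.
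\end{proof}

\begin{exa}\label{exa:S4}
Take the standard realisation of $S_4$ over $\mathbb{C}$, with simple reflections $s,t,r$ and $sr=rs$. Let $x=t$ and $\uy=strts$. The roots $\beta_k$ are:
\[
\alpha_s,\quad\alpha_s+\alpha_t,\quad\alpha_s+\alpha_t+\alpha_r,\quad\alpha_r,\quad\alpha_t+\alpha_r.
\]
The only deletions are $\{1,2,3,5\}$ and $\{1,3,4,5\}$, and both span $\h^*$. So the non-zero degrees are $3$ and $4$. Every directed path from $x$ to $y$ has length $4$. The undirected distance is $2$, because $yx^{-1}=(14)(23)$. In \cite{Mal} the distance in the Bruhat graph is given as a lower bound for Weyl groups. This must therefore be read as the undirected distance, and that bound need not be attained.
\end{exa}

\subsection{Some linear algebra}\label{sec:linalg}
Let $\h$ be symmetrisable and let $J$ be a deletion. Put $U=U_J$ and $U_0=U\cap\ker\tau$. For a subspace $P\subset U$, let $P^\omega$ be its orthogonal in $U$ with respect to $\omega$, and set:
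\[
\delta(P)=\dim(U_0\cap P\cap P^\omega).
\]
We call $P$ \emph{regular} if $\delta(P)=0$.

\begin{lem}\label{lem:regular}
The following hold.
\begin{enumerate}
\item The space $U$ is regular.
\item If $P$ is regular of dimension $i$, then some $\phi\in\mathcal{B}$ of degree $i$ is non-zero on the line $\Lambda^iP$.
\item If $\dim P+\delta(P)\le i\le|J|$ and $i\equiv|J|\bmod2$, then $P$ is contained in a regular subspace of dimension $i$.
\end{enumerate}
\end{lem}
\begin{proof}
For $v\in U_0$ we have $\omega(v,-)=L(v,-)$. The matrix of $L$ on $U$ is triangular with non-zero diagonal, which gives (i).

For (ii), $\tau$ is injective on the radical $Z=P\cap P^\omega$. So some $\xi_{\lambda_1},\dots,\xi_{\lambda_c}$ restrict to a basis of $Z^*$. Their common kernel in $P$ is a complement of $Z$, hence symplectic, of dimension $2a$ say. On it $u^{(a)}$ is given by a non-zero Pfaffian. Take $\phi=u^{(a)}\xi_{\lambda_1}\cdots\xi_{\lambda_c}$.

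For (iii), suppose first that there is a non-zero $v_0\in U_0\cap P\cap P^\omega$. By (i) there is $v\in U$ with $\omega(v_0,v)\neq0$. The radical of $P+\Bbbk v$ is orthogonal to $v_0$, so it lies in $P\cap P^\omega$, and it does not contain $v_0$. Thus $\delta(P+\Bbbk v)<\delta(P)$. Repeating this step, we may assume that $P$ is regular and $\dim P\le i$.

Suppose $\dim P<i$, and put $Z=U_0\cap P^\omega$, so that $P\cap Z=0$. If there is $v\notin P\oplus Z$, then $(P+\Bbbk v)\cap Z=0$. So $P+\Bbbk v$ is regular and we continue with it. Otherwise $U=P\oplus Z$, and $\omega$ is non-degenerate on $Z$ by (i). Then $\dim Z$ is even, and hence so is $i-\dim P$. For a symplectic subspace $Z'\subset Z$ of this dimension, $P\oplus Z'$ has the same radical as $P$, so it is regular.
\end{proof}

Combining (ii) with Proposition \ref{pro:Phi}(i) and (ii), we obtain, in the setting of \S\ref{sec:fibres} and for $J=J(V)$:
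\begin{equation}\label{eq:survive}
\Phi_\kappa(\Lambda^iP)\neq0\quad\text{for every regular $P\subset U_J$ of dimension $i$.}
\end{equation}

\subsection{Supports of morphism spaces}
Let $\h$ be symmetrisable and put $\rho=\rk(1-w)$. Consider a subspace $V\subset\h^*$ which admits a $V$-deletion and satisfies $V_{J(V)}=V$. Let $r=\dim V$ and $\p=VR$. Then $A=R_\p$ is a regular local ring of dimension $r$. For a basis $v_1,\dots,v_r$ of $V$, put:
\[
\Gamma=\bigotimes_{a=1}^r\big(\underline{A}\to A[v_a^{-1}]\big).
\]
This complex of flat modules computes local cohomology. There is a triangle $\Gamma\to A\to\check{C}\xrightarrow{+1}$, where $\check{C}$ is the \v{C}ech complex of the punctured spectrum. We need two facts from \cite[\S 3.5]{BH}. First, $\Gamma$ is quasi-isomorphic to $E[-r]$, where $E$ is the injective hull of $\kappa$. Second, by Grothendieck's vanishing theorem, if $m\ge1$ and $H$ is a finitely generated $A$-module of dimension at most $m$, then $H\otimes_A\check{C}$ has no cohomology above degree $m-1$.

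\begin{pro}\label{pro:local}
With this notation:
\begin{enumerate}
\item $H^i(C_\p)\neq0$ if $2r-\rho\le i\le n_V$ and $i\equiv n\bmod2$;
\item $H^i(C_\p\otimes_A\Gamma)\neq0$ if $r\le i\le2r-\rho$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $J=J(V)$. For $X\in\h$ put $t(X)=\sum_{j\in J}\langle\gamma_j,X\rangle e_j$. The subspace $\mathfrak{t}=t(\h)$ of $U_J$ has dimension $r$. By \eqref{eq:stroll} we have $\tau t(X)=X-wX$. Hence $\delta(\mathfrak{t})\le\dim(\mathfrak{t}\cap U_0)=r-\rho$.

For $i$ as in (i), Lemma \ref{lem:regular}(iii) gives a regular $P\supset\mathfrak{t}$ of dimension $i$. The differential of $K_J$ is the product with an element of $\h^*\otimes\mathfrak{t}$, so a generator $c$ of $\Lambda^iP$ is a cycle. By \eqref{eq:survive}, the cycle $\Phi(c)$ is not a boundary, even in $C_\kappa$.

For (ii), let $X\in\ker(1-w)$. The linear form $\lambda=(X,-)$ is fixed by $w$, so by \eqref{eq:R1} we have $[\partial,\xi_\lambda]=0$ on $C$ itself. The map
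\[
X\mapsto\xi_\lambda|_J=\sum_{j\in J}q(\beta_j^\vee)\langle\beta_j,X\rangle h_j
\]
has kernel $V^\perp\subset\ker(1-w)$, so its rank on $\ker(1-w)$ is $r-\rho$. Put $a=i-r$. Then some product $\phi$ of $a$ such operators has $\phi|_J\neq0$. Choose $c\in\Lambda^aU_J$ with $\phi|_J\,c=1$. Proposition \ref{pro:Phi} gives $\phi\,\Phi_\kappa(c)=\Phi_\kappa(1)\neq0$.

The minimal model of $C_\p$ lies in non-negative degrees, so every linear form on its term of degree $0$ is a chain map to $A$. Hence there is a chain map $\epsilon:C_\p\to A$ whose fibre is non-zero on $\Phi_\kappa(1)$. Then $\epsilon\phi$ is a cycle of degree $-a$ in $C_\p^\vee=\Hom^\bullet_A(C_\p,A)$. It is not a boundary, since it is non-zero on $H^a(C_\kappa)$. As $E$ is an injective cogenerator:
\[
H^{r+a}(C_\p\otimes_A\Gamma)\cong H^a(C_\p\otimes_AE)\cong\Hom_A\big(H^{-a}(C_\p^\vee),E\big)\neq0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
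Let $\h$ be a symmetrisable realisation over a field. For $i\equiv n\bmod2$ we have:
\[
\Supp\Hom^i(F_x,F_{\uy})=\bigcup_{\dim V_J\le i\le|J|}V_J^\perp,
\]
where $J$ runs over deletions. In particular, for such $i$ the space $\Hom^i(F_x,F_{\uy})$ is non-zero if and only if $d\le i\le n$. It is also non-zero for every $i$, of either parity, with $d\le i\le2d-\rho$.
\end{thm}
\begin{proof}
The module $H^i(K_J)$ is killed by $V_J$, and it vanishes unless $\dim V_J\le i\le|J|$. This gives the inclusion $\subset$.

Conversely, let $J_0$ be a deletion with $\dim V_{J_0}\le i\le|J_0|$. Choose $V\subset V_{J_0}$ minimal among the subspaces which admit a $V$-deletion of size at least $i$. Then every $V$-deletion of size at least $i$ spans $V$. This applies to $J(V)$, so we are in the setting of Proposition \ref{pro:local}, with $r\le i\le n_V$. Since supports are closed and $V^\perp\supset V_{J_0}^\perp$, it is enough to show that $H^i(C_\p)\neq0$. For $i\ge2r-\rho$ this is part (i) of the proposition. For smaller $i$ it follows from part (ii) and the exact sequence
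\begin{equation}\label{eq:les}
H^{i-1}(C_\p\otimes_A\check{C})\to H^i(C_\p\otimes_A\Gamma)\to H^i(C_\p),
\end{equation}
once we know that the first term vanishes.

We may check this vanishing with $K_J$ in place of $C$, for each distinguished deletion $J$. If $V_J\not\subset V$, then $(K_J)_\p$ is contractible. If $V_J=V$, then $(K_J)_\p\otimes_A\check{C}$ is acyclic, because an element of $V$ is inverted in each summand of $\check{C}$. Suppose that $V_J\subsetneq V$. By minimality and parity, $|J|=i-2m$ with $m\ge1$. Applying Lemma \ref{lem:del}(i) $m$ times gives a $V$-deletion of size $i$ whose span has dimension at most $\dim V_J+m$. That span is $V$, so $r-\dim V_J\le m$. The cohomology modules of $(K_J)_\p$ therefore have dimension at most $m$, and they lie in degrees at most $i-2m$. Hence $(K_J)_\p\otimes_A\check{C}$ has no cohomology above degree
\[
(i-2m)+(m-1)\le i-2.
\]
This proves the formula for the support.

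Now let $d\le i\le n$ with $i\equiv n$, and take a deletion $J$ with $\dim V_J=d$. If $|J|\ge i$, it contributes to the union. If not, Lemma \ref{lem:del} with $V=\h^*$ enlarges it to a deletion of size exactly $i$, which contributes. So the union is not empty.

For the last claim take $V=V_J$ of dimension $d$. Every $V$-deletion spans $V$, so $C_\p\otimes_A\check{C}$ is acyclic by the first two cases above. We conclude by \eqref{eq:les} and Proposition \ref{pro:local}(ii).
\end{proof}

\subsection{The role of parity}
The highest degree of the other parity can be computed completely. We use the following result of \cite[\S 8]{ARV}: over a field, the component of internal degree $-j$ of $\Hom^j(F_x,F_y)$ is zero unless $j=\ell(y)-\ell(x)$. Compare also the computation of the second highest extension group between Verma modules in \cite{BGL}.

\begin{pro}\label{pro:subtop}
Let $\Bbbk$ be a field and let $\uy$ be reduced. Put $V=V_{J(\h^*)}$, and let $m$ be the number of distinguished deletions of size $n-2$. Then $\Hom^{n-1}(F_x,F_y)$ is a free $R/VR$-module of rank $n-\dim V-m$.
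\end{pro}
By \cite{Deo}, the number $m$ is the coefficient of degree $n-2$ in the polynomial $\widetilde{R}_{x,y}$.
\begin{proof}
Let $J=J(\h^*)$ and let $C'$ be the cone of $K_J\to C$. We have an exact sequence:
\[
H^{n-2}(C)\to H^{n-2}(C')\to H^{n-1}(K_J)\to H^{n-1}(C)\to0.
\]
The third term is free over $R/VR$ on $n-\dim V$ generators of internal degree $2-n$. Up to homotopy, the terms of $C'$ are the sums of those of the other $K_{J'}$. Its top term, in cohomological degree $n-2$, has $m$ generators of internal degree $2-n$. The previous term is generated in internal degree $4-n$. So $H^{n-2}(C')$ is generated by its component of internal degree $2-n$, which has dimension $m$. By the result just quoted, this component injects into $H^{n-1}(K_J)$.
\end{proof}

\begin{exa}
For the standard realisation of $S_3$ over $\mathbb{C}$, take $x=1$ and $y=sts$. Then $d=1$, $n=3$, $\dim V=2$ and $m=1$. So the non-zero degrees are exactly $1$ and $3$.
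\end{exa}

\subsection{The role of symmetrisability}
We say that a realisation over a field is \emph{of Kac--Moody type} if the simple roots are linearly independent, the simple coroots are linearly independent, and $a_{st}=0$ implies $a_{ts}=0$.

\begin{thm}\label{thm:converse}
A realisation of Kac--Moody type satisfies \eqref{eq:intro1} for all $x\le y$ if and only if it is symmetrisable.
\end{thm}
\begin{proof}
One direction is Theorem \ref{thm:main}. Suppose that $\h$ is not symmetrisable, and join distinct $s,t\in S$ when $a_{st}\neq0$. On a connected component of this graph, a non-zero solution of the equations $\zeta_sa_{st}=\zeta_ta_{ts}$ vanishes nowhere. By Remark \ref{rmk:sym}, there is thus a component $\{s_1,\dots,s_m\}$ on which zero is the only solution. It contains a cycle, since a tree has fewer edges than vertices. As $a_{st}\neq0$ forces $m_{st}\ge3$, this component generates an infinite irreducible Coxeter group. Hence $\uy=s_1\dots s_ms_1\dots s_m$ is reduced \cite{Spe}. For $x=1$ we have $n=2m$ and $d\le m\le n-2$. We will show that $H^{n-2}(C)=0$.

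Write $\alpha_j=\alpha_{s_j}$ and $a_{jk}=a_{s_js_k}$. For $j\le m$ put $j'=j+m$ and $\theta_j=h_j-h_{j'}$. Let $v$ be the generator of $C^n\cong R$, so that $z_kv=\alpha_kv$. The light leaves bases \cite[\S 6]{EW} show that $C^{n-1}$ has basis the $h_kv$, and that $C^{n-2}$ has basis the $h_kh_lv$ with $k<l$, together with the cups $c_j$ joining the positions $j$ and $j'$. The element $\partial c_j$ is a signed sum of $h_jv$ and $h_{j'}v$. Since $\partial^2=0$, we can choose the sign of $c_j$ so that $\partial c_j=\theta_jv$.

For $i,j\le m$, the elements $\theta_i\theta_jv$ and $f_{ij}=\alpha_ic_j-h_i\theta_jv$ are cycles. The $f_{ij}$, the $c_j$, and the $\theta_i\theta_jv$ and $h_ih_jv$ with $i<j\le m$ form another basis of $C^{n-2}$. The $h_iv$ and $\theta_iv$ with $i\le m$ are independent. So a cycle has no component along the $c_j$, and its component along the $h_ih_jv$ is a cycle in the Koszul complex of the regular sequence $\alpha_1,\dots,\alpha_m$, hence a boundary. Thus the $f_{ij}$ and $\theta_i\theta_jv$ generate $H^{n-2}(C)$.

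For $k\neq j,j'$ we have $\partial(h_kc_j)=z_kc_j-h_k\theta_jv$. If $k$ lies outside $[j,j']$, then $z_kc_j=\alpha_kc_j$. If $j<k<j'$, we slide $\alpha_k$ across the $j$-th factor. Since $h_jc_j=0$ we have $z_jc_j=h_j\theta_jv$, and we find $z_kc_j=\alpha_kc_j-a_{jk}f_{jj}$. For $i<j\le m$ the positions are ordered as $i<j<i'<j'$, so:
\begin{align*}
\partial(h_ic_j)&=f_{ij},&\partial(h_{i'}c_j)&=f_{ij}+\theta_i\theta_jv-a_{ji}f_{jj},\\
\partial(h_jc_i)&=f_{ji}-a_{ij}f_{ii},&\partial(h_{j'}c_i)&=f_{ji}-\theta_i\theta_jv.
\end{align*}
Therefore $H^{n-2}(C)$ is generated by the classes $[f_{ii}]$, and these satisfy $a_{ij}[f_{ii}]=a_{ji}[f_{jj}]$. This linear system over $\Bbbk$ has only the zero solution, so $H^{n-2}(C)=0$.
\end{proof}

\section{Extensions between standard objects}
On the fibres of $C$ no parity condition is needed. At the origin of $\h$ this gives a statement about category $\mathcal{O}$.

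\subsection{The range on a fibre}
\begin{thm}\label{thm:fibres}
Let $\h$ be symmetrisable, and let $\p\subset R$ be a prime with residue field $\kappa$. Then $H^i(C_\kappa)\neq0$ if and only if there is a deletion $J$ with $V_J\subset\p$ and $0\le i\le|J|$. In that case $\Phi_\kappa$ is non-zero in degree $i$.
\end{thm}
\begin{proof}
The condition is necessary by Lemma \ref{lem:leaf}. For the converse, let $J=J(\p\cap\h^*)$. By \eqref{eq:survive} it is enough to find regular subspaces of $U=U_J$ of every dimension, and we may assume $U\neq0$. The radical of $U$ meets $U_0$ trivially. If it is non-zero, we take sums of one of its subspaces and a symplectic subspace of a complement. If it is zero, symplectic subspaces give the even dimensions. For the odd ones pick $j\in J$. Then $e_j\notin U_0$, as $\beta_j^\vee\neq0$, and we take the sum of $\Bbbk e_j$ and a symplectic subspace orthogonal to $e_j$.
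\end{proof}

\subsection{Extension groups}
Let $\Bbbk$ be a field, and let $\overline{\mathscr{H}}$ be obtained by applying $\Bbbk\otimes_R-$ to the morphism spaces of $\mathscr{H}$. The images $\overline{F}_x$ are the standard objects of a graded highest weight category inside $\Kb(\overline{\mathscr{H}})$ \cite{ARV}. For a Weyl group over $\mathbb{C}$ this is the graded principal block of $\mathcal{O}$, and they are the Verma modules: see \cite[\S 3]{Mal}. With $\langle1\rangle=(1)[-1]$, and taking only morphisms of degree zero on the right, we set:
\[
\Ext^k(\overline{F}_x,\overline{F}_y)=\bigoplus_{j\in\mathbb{Z}}\Hom_{\Kb(\overline{\mathscr{H}})}(\overline{F}_x,\overline{F}_y\langle j\rangle[k]).
\]

\begin{cor}\label{cor:ext}
Let $W$ be any Coxeter group and let $\h$ be symmetrisable. Then $\Ext^k(\overline{F}_x,\overline{F}_y)\neq0$ if and only if $x\le y$ and $0\le k\le n=\ell(y)-\ell(x)$. In that case the summand with $j=2k-n$ is non-zero.
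\end{cor}
\begin{proof}
Take $\uy$ reduced and $\p=\h^*R$, so that $\kappa=\Bbbk$. The $j$-th summand is the component of internal degree $j$ of $H^{k-j}(C_\kappa)$. The term $\Lambda^aU_J$ of a Koszul complex contributes to $k=|J|-a$ and $j=2k-|J|$. This gives the vanishing. The map $\Phi$ is graded by Proposition \ref{pro:Phi}(iii), and $|J(\h^*)|=n$. So Theorem \ref{thm:fibres} with $i=n-k$ gives the non-vanishing.
\end{proof}

\begin{rmk}
The summands with $j=2k-n$ are the \emph{expected} extensions of Ko and Mazorchuk \cite{KM}. For Weyl groups over $\mathbb{C}$, the cases $k=0$ and $k=n$ are due to Verma and to Carlin \cite{Car}, and $k=n-1$ is treated in \cite{BGL}. In that setting the whole corollary can also be deduced from the cluster structure on Richardson varieties \cite{GL,GLSB,LS}. The argument above needs no flag variety, and so applies to non-crystallographic groups as well.
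\end{rmk}

\begin{thebibliography}{99}
\bibitem{ARV} P.~N. Achar, S.~Riche and C.~Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. \textbf{72} (2020); arXiv:1802.07651.
\bibitem{BGL} G.~T. Barkley, C.~Gaetz and T.~Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793.
\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.
\bibitem{Car} K.~J. Carlin, \emph{Extensions of Verma modules}, Trans. Amer. Math. Soc. \textbf{294} (1986).
\bibitem{Deo} V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985).
\bibitem{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016).
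\bibitem{GL} P.~Galashin and T.~Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. \textbf{173} (2024).
\bibitem{GLSB} P.~Galashin, T.~Lam and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.
\bibitem{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022).
\bibitem{GHM} E.~Gorsky, M.~Hogancamp and A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.
\bibitem{KM} H.~Ko and V.~Mazorchuk, \emph{Graded extensions of Verma modules}, Math. Proc. Cambridge Philos. Soc. \textbf{177} (2024).
\bibitem{LS} T.~Lam and D.~E. Speyer, \emph{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory \textbf{16} (2022).
\bibitem{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. Lond. Math. Soc. \textbf{109} (2014).
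\bibitem{Mal} L.~Maltoni, \emph{A spectral sequence for Rouquier complexes}, arXiv:2611.39512.
\bibitem{Mel} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.
\bibitem{Rou} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006).
\bibitem{Spe} D.~E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009).
\end{thebibliography}

\end{document}
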